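# Real Heegaard Floer homology without a basepoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guth and Manolescu proved naturality of real Heegaard Floer homology for three-manifolds with an involution and a basepoint on the fixed set. We show that $HFR^-$, $HFR^+$ and $HFR^\infty$ are natural invariants with no basepoint and no marked component of the fixed set. Hence the full equivariant mapping class group acts on them. We also compute, up to chain homotopy, the monodromy of every loop of framed basepoints. For $\widehat{HFR}$ it can be nontrivial, which corrects the hat case of Guth and Manolescu's theorem.

## 1. Introduction

Let $\mathbb F=\mathbb Z/2$. A *real 3-manifold* is a closed, connected, oriented $Y$ with an orientation-preserving involution $\tau$ whose fixed set $C=C_1\sqcup\dots\sqcup C_n$ is a nonempty link. Let $\mathsf{RMan}$ be the category of real 3-manifolds and orientation-preserving equivariant diffeomorphisms.

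A *framed point* is a pair $\mathbf p=(p,V)$, where $p\in C$ and $V\subset T_pY$ is an oriented plane containing $T_pC$. The framed points on $C_k$ form a torus $F_k$.

### Previous results

Guth and Manolescu [GM1] defined $\mathbb F[U]$-modules $HFR^\circ(Y,\tau,p)$, invariant up to isomorphism. In [GM2], following Juhász–Thurston–Zemke [JTZ], they proved that the chain complexes are natural invariants of $(Y,\tau,\mathbf p)$. Their main theorem states that the homology groups are functors on *based* real 3-manifolds, so that the based equivariant mapping class group acts.

Xiao [X1, X2] has developed real link Floer homology, including basepoint actions and quasi-stabilizations. Bonciocat [B] has studied integer coefficients for the hat version, with a basepoint on each $C_k$. All of these results keep the basepoints. To my knowledge, neither the effect of moving $p$ around $C_k$ nor the dependence of $HFR^-$ on $k$ was known. In ordinary Heegaard Floer theory, the effect of moving the basepoint was computed by Zemke [Z].

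### New results

**Theorem A.** *For $\circ\in\{-,+,\infty\}$ there is a functor $HFR^\circ:\mathsf{RMan}\to\mathbb F\text{-}\mathsf{Vect}$ with the following properties.*

1. *Equivariantly isotopic diffeomorphisms induce the same map. Thus $\mathrm{MCG}(Y,\tau)$ acts on $HFR^\circ(Y,\tau)$.*
2. *$HFR^\circ(Y,\tau)$ is a module over $\mathbb F[U_1,\dots,U_n]/(U_k^2+U_l^2)_{k,l}$. Diffeomorphisms respect this structure, permuting the variables as they permute the $C_k$.*
3. *For every $k$ and every $\mathbf p\in F_k$ there is a natural isomorphism $HFR^\circ(Y,\tau)\cong HFR^\circ(Y,\tau,\mathbf p)$ taking $U_k$ to $U$.*

The ring in (2) is the one that acts in Li's real monopole Floer homology [L1].

A path in $F_k$ extends to an equivariant isotopy $f_t$ of $Y$ with $f_0=\mathrm{id}$. We call $(f_1)_*$ *transport* along the path. The group $\pi_1(F_k)$ has two generators:

- the *meridian* $m$, which rotates $V$ through $2\pi$;
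- the *longitude* $\ell_\Sigma=\{(p,T_p\Sigma):p\in C_k\}$ of a real Heegaard surface $\Sigma$.

Let $\Phi=d\partial/dU$ be the entrywise derivative of the differential of $CFR^-$.

**Theorem B.** *On $CFR^-(Y,\tau,\mathbf p)$, computed on $\Sigma$, there are $\mathbb F[U]$-linear chain homotopies*
$$m_*\simeq 1+\Phi,\qquad (\ell_\Sigma)_*\simeq 1+e\,\Phi ,$$
*where $e$ multiplies a generator $x$ by $|x\cap C_k|+1\in\mathbb F$.*

The next theorem shows that Theorem A does not extend to the hat version.

**Theorem C.**

1. *The monodromy of $\widehat{HFR}$ over $F_k$ is trivial if and only if $HFR^-(Y,\tau,\mathbf p)$ has no summand $\mathbb F[U]/U$.*
2. *For the branched double cover of the pretzel knot $K=P(-2,3,7)$, the map $m_*$ on $\widehat{HFR}$ is not the identity.*
3. *For the branched double cover of the split union of $K$ and an unknot, $\widehat{HFR}$ has dimension $6$ or $4$, according as the basepoint lies over $K$ or over the unknot.*

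### A correction to [GM2]

The map $m_*$ is induced by the equivariant basepoint twist $\delta$, which [GM2, §2.6.1] asserts acts by the identity. Theorem C(2) shows that it need not.

The argument given there joins $\delta(\Sigma)$ to $\Sigma$ in a ball about $p$, using isotopies and $\mathbb Z/2$-stabilizations. With the framing at $p$ fixed, these moves preserve the number of turns of $T\Sigma$ along each arc of $C$ from $p$ to the boundary of the ball. But $\delta$ changes each of these numbers by one.

We use only the framed naturality theorem of [GM2], which does not depend on that assertion. Theorem A reproves and extends their main theorem for $-,+,\infty$. For the hat version, the framing must in general be kept.

### Method

We add a second orbit of basepoints $\{z,\tau z\}$ *off* the fixed set. The resulting complex has two descriptions, according to which orbit is regarded as the new one. When the fixed basepoint is the new one, moving it around $C_k$ acts by a power of the deck transformation of a double cover.

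The use of auxiliary basepoints follows Ozsváth–Szabó [OS2] and Zemke [Z]. Related real stabilizations appear in [X1, X2, BGX]. The device of adding $U\cdot\mathrm{id}$ to remove curvature comes from [GM1, §4.5] and [X2]. Analogous deck transformations appear in framed real monopole theory [L2].

## 2. Background

Let $\Sigma\subset Y$ be an oriented real Heegaard surface of genus $g$, and let $P\subset\Sigma$ be a nonempty finite $\tau$-invariant set. An *attaching set* $\alpha$ consists of $g+|P|-1$ disjoint curves that bound discs in the lower handlebody and cut $\Sigma$ into planar pieces $B_p$, each containing one point $p\in P$. Put $\beta=\tau\alpha$.

Let $M^R$ be the fixed locus in $\mathrm{Sym}^{g+|P|-1}(\Sigma)$. The generators are the points of $\mathbb T_\alpha\cap M^R$. Strips with one side on $M^R$ double to real strips. Triangles with one side on $M^R$ double to real *squares*, that is, rectangles with a fixed conformal structure.

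For a class $\phi$, we write $n_p(\phi)$ for the multiplicity of the doubled domain at $p$, $\operatorname{ind}\phi$ for the real index, and $c(\phi)\in\mathbb F$ for the count of rigid curves. The ordinary Maslov index is
$$\mu(\phi)=2\operatorname{ind}\phi+\tfrac12\big(s(x)-s(y)\big),\tag{1}$$
where $s$ is a signature, additive over the $\tau$-orbits in a generator ([GM1, Prop. 2.3], [GM2, §8.2]). In particular $[\Sigma]$ has real index $|P|$. The sum $B_p+\tau B_p$ of $B_p$ and its mirror image has real index $2$.

We work one $\mathrm{Spin}^c$ structure at a time with strongly admissible diagrams, so all sums are finite. Almost complex structures come from generic symmetric families of complex structures on $\Sigma$, so the cylindrical description applies [GM2, §8.6].

We use the following five results. The curve counts in (F1)–(F3) are established one class at a time, and so do not depend on which variables record the multiplicities. They are used with basepoints off $C$ in [GM2, X1, X2].

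**(F1) Degenerations** ([GM1, §4], [OS2, Thm. 5.5]; see also [X2, §2.1]). If $|P|=1$, then $\partial^2=0$. If $|P|\ge2$ and $\operatorname{ind}\phi=2$, then
$$\sum_{\phi_1*\phi_2=\phi}c(\phi_1)c(\phi_2)$$
is $1$ when $\phi$ is a class $B_p+\tau B_p$ from a generator to itself, and is $0$ otherwise. (Disc bubbles on $M^R$ cancel in mirror pairs.)

**(F2) Transition maps** [GM2, §§8.3–8.4]. For fixed $(\Sigma,P)$, the complexes of different attaching sets and almost complex structures form a transitive system up to homotopy. The transition maps $\Psi$ are composites of counts of squares whose two side corners lie at top generators. If $d$ is equivariantly isotopic to the identity rel $P$, then $d_*\simeq\Psi_{\alpha\to d\alpha}$.

**(F3) Genus stabilization** [GM2, §8.4]. For long necks, a $\{1\}$- or $\mathbb Z/2$-stabilization induces an isomorphism $x\mapsto x\times x_0$, where $x_0$ is the new orbit of intersection points. It commutes with transition maps up to homotopy.

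**(F4) Framed naturality** [GM2, §§2.5–2.6, 7]. Any two real Heegaard surfaces tangent to $\mathbf p$ are related by equivariant isotopies and genus (de)stabilizations. The resulting maps make $CFR^-(Y,\tau,\mathbf p)$ a transitive system, functorial in $(Y,\tau,\mathbf p)$. Diffeomorphisms isotopic rel $\mathbf p$ induce homotopic maps.

By (F4) and equivariant isotopy extension, transport depends only on the homotopy class of a path.

**(F5) Neck stretching** ([Lip, App. A], [OS2, §5]; for real curves, [GM2, §8.8]). Suppose a class $\phi\#\phi_0$ in a connected sum has representatives for arbitrarily long necks. Then $\phi$ and $\phi_0$ have broken representatives which *match*: they pass through the connected sum point over the same divisor in the strip or square. If all matched pairs are unbroken, rigid and regular, with reduced divisors, then for long necks $c(\phi\#\phi_0)$ is the number of matched pairs.

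### Three complexes

Fix $w\in C$ and $z\in\Sigma\setminus C$. We use the following complexes.

| Complex | $P$ | Ring | Weight of $\phi$ |
|---|---|---|---|
| $\mathcal C_w=CFR^-$ | $\{w\}$ | $\mathbb F[U]$ | $U^{n_w}$ |
| $\mathcal C_z$ | $\{z,\tau z\}$ | $\mathbb F[W]$ | $W^{n_z}$ |
| $\mathcal C_{wz}$ | $\{w,z,\tau z\}$ | $\mathbb F[U,W]$ | $U^{n_w}W^{n_z}$ |

By (F1), $\partial^2=W+W=0$ on $\mathcal C_z$, and $\partial^2=U^2+W+W=U^2$ on $\mathcal C_{wz}$. We give $\mathcal C_{wz}$ the differential
$$D=\partial+U\cdot\mathrm{id},\qquad D^2=0 .$$
The $U$-linear chain maps and homotopies are the same for $\partial$ and for $D$.

## 3. Adding an orbit of basepoints

### 3.1 The local model

To add a basepoint at $q\in\Sigma$, we add a small $\alpha$-circle around $q$. We regard this as a connected sum with the sphere $S=\mathbb C\cup\{\infty\}$, joining $q$ to $0$. The new basepoint is $\infty$. The new curves $a$ and $b$ are unit circles with distinct centres near $0$.

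For squares we also use nearby translates $a'$ and $b'$, and put the side corners at the top generators. This computes the transition maps, because the top class of a stabilized pair $(\alpha',\alpha)$ is the product of the top classes [OS2, Prop. 6.5].

Classes have the form $\phi\#\phi_0$, with $n_q(\phi)=n_0(\phi_0)$. The ordinary Maslov index of a connected sum is the sum of the indices, less $2n_0$ for each neck. By (1), the real index loses $n_0$ for each neck.

**Fixed case: adding $w$ to $\{z,\tau z\}$.** Here $\tau$ acts on $S$ by conjugation, and $b=\bar a$. The circle $a$ meets $\mathbb R$ in a positive point $\theta_0$ and a negative point $\theta_1$. Let $\sigma$ exchange them.

Real strip classes on $S$ are generated by the four bigons cut out by $a$ and $\mathbb R\cup\{\infty\}$. Each has index $1$, has $n_0+n_\infty=1$, and joins the two generators. So $\operatorname{ind}\phi_0=n_0+n_\infty$, and $\phi_0$ runs from $\theta$ to $\sigma^{n_0+n_\infty}\theta$. Hence
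$$\operatorname{ind}(\phi\#\phi_0)=\operatorname{ind}\phi+n_\infty(\phi_0).\tag{2}$$

**Free case: adding $\{z,\tau z\}$ to $\{w\}$.** We attach two spheres, exchanged by $\tau$. A real curve in their union is an ordinary curve in one of them.

Write $a\cap b=\{\theta^+,\theta^-\}$, where the two thin bigons run from $\theta^+$ to $\theta^-$. Put $|\theta^+|=1$ and $|\theta^-|=0$. A class from $\theta$ to $\theta'$ has Maslov index $2n_0+2n_\infty+|\theta|-|\theta'|$, as one checks on the four bigons. Hence
$$\operatorname{ind}(\phi\#\phi_0)=\operatorname{ind}\phi+2n_\infty(\phi_0)+|\theta|-|\theta'|.\tag{3}$$

These statements also hold for squares. They hold for an index zero square missing $0$ and $\infty$, and they are preserved by adding strips and periodic domains.

### 3.2 Curve counts

**Lemma 1.** *Let $\mathbf d$ be a reduced divisor in the interior of the strip or the square. Consider holomorphic maps $f$ to $S\setminus\{\infty\}$ with the boundary conditions above and with zero divisor $\mathbf d$. For generic data:*

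*(a) In the free case, the number of $f$ from $\theta^+$ to $\theta^+$ is odd.*

*(b) In the fixed case, with $\mathbf d$ symmetric, the number of real $f$ from $\theta$ to $\sigma^{\deg\mathbf d}\theta$ is odd.*

*Proof.* Both problems have expected dimension zero. We first show that the counts are constant when we vary the complex structures, the circles, and $\mathbf d$ (keeping it reduced and interior).

A sphere bubble, or a disc bubble on the real circle, would pass through $\infty$. A disc bubble on one of the unit circles would require a zero to approach that boundary edge. So the only possible degeneration is that a nonconstant strip without zeros breaks off.

In the fixed case no real strip has $n_0=n_\infty=0$ unless it is constant. So in both cases the strip is a thin bigon between two circles, running from a top generator to a bottom generator. At an input corner the two thin bigons cancel. At the output corner in (a) neither can occur, since neither ends at $\theta^+$. This proves invariance.

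For strips, (a) is [OS2, Lemma 6.4]; when $\mathbf d$ is empty, the only solution is constant.

For strips in (b), use the half-strip with boundary on $a$ and $\mathbb R$, and move $a$ to the unit circle centred at $0$. The doubled map has modulus one on the boundary, so it is a Blaschke product with zeros $\mathbf d$. Exactly one such product takes the prescribed value $\pm1$ at the incoming end, and by uniqueness it is real. It is regular, because an index zero Cauchy–Riemann operator on a line bundle over the disc is invertible.

For squares, move $\mathbf d$ into the incoming end and translate it to infinity. The count becomes the strip count multiplied by the count of squares without zeros. The latter is the map given by multiplication by top generators, in the Floer homology of Hamiltonian isotopic circles in $\mathbb C^*$. The top generators are units and the differentials vanish, so this factor is $1$. ∎

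**Lemma 2.** *For long necks, the following hold for the classes counted by the differential and the transition maps.*

*(a) If $\phi\#\phi_0$ has a representative, then $\operatorname{ind}\phi\ge0$. If $\phi$ is a strip of index zero, it is constant.*

*(b) Let $\phi$ be a strip of index $1$ or a square of index $0$. Exclude the strip class $[\Sigma]$ from a generator to itself. Then $\sum c(\phi\#\phi_0)=c(\phi)$, where the sum is over the $\phi_0$ with $n_\infty=0$ and with endpoints as in Lemma 1.*

*Proof.* By (F5), $\phi$ has a broken real representative. Its index is a sum of contributions:

- a main square contributes at least $0$;
- a nonconstant real strip, or a mirror pair of strips at the side corners, contributes at least $1$;
- a mirror pair of boundary degenerations contributes at least $2$;
- each closed copy of $\Sigma$ contributes $|P|\ge1$.

This proves (a).

In (b), the same list shows that the representative is a single rigid curve $u$. The only other possibility is a constant strip together with one copy of $\Sigma$, which we excluded. Generically the divisor of $u$ over $q$ is reduced.

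On the sphere side there are no bubbles, as in Lemma 1. No thin bigon breaks off either, since the remaining matched problem would have negative dimension. So (F5) applies, and by Lemma 1 each $u$ has an odd number of partners. ∎

If $\phi$ is constant, the domain of $\phi\#\phi_0$ avoids the necks, and the count is simply that of $\phi_0$.

### 3.3 Two descriptions of $\mathcal C_{wz}$

**Lemma 3.** *Let $E,E'$ be complexes over a ring $\Lambda$ with the same underlying module. Let $X$ be an endomorphism of that module such that $t+X:E'[t]\to E[t]$ is a chain map. Then the inclusion $E\subset E[t]\subset\operatorname{Cone}(t+X)$ is a homotopy equivalence over $\Lambda$.*

*Proof.* Division by a monic polynomial gives $E[t]=E\oplus(t+X)E'[t]$ as complexes. So the cone is the direct sum of $E$ and the cone of an isomorphism. ∎

**Proposition 4.** *The map $i:\mathcal C_w\to(\mathcal C_{wz},D)$ given by $i(x)=x\theta^+$ is a homotopy equivalence over $\mathbb F[U]$. It commutes with transition maps.*

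*Proof.* Use (3) and Lemma 2. A contributing class of index one starting at $x\theta^+$ is of one of two kinds.

- It ends at $\theta^-$, and $\phi$ is constant. These are the two thin bigons, which cancel.
- It ends at $\theta^+$, with $\operatorname{ind}\phi=1$ and $n_\infty=0$.

Lemma 2(b) counts all classes of the second kind except those with $\phi=[\Sigma]$. These have weight $U$ and return to $x$. Therefore
$$\partial(x\theta^+)=\big((\partial+U\eta)x\big)\theta^+$$
for some diagonal matrix $\eta$ with entries in $\mathbb F$.

The curvature determines $\eta$. Since $\partial^2=U^2$ on $\mathcal C_{wz}$ and $\partial^2=0$ on $\mathcal C_w$, we get
$$U(\partial\eta+\eta\partial)+U^2\eta=U^2 .$$
The commutator has zero diagonal, so $\eta=1$. Thus $D(x\theta^+)=(\partial x)\theta^+$.

Now start at $x\theta^-$. By (3), a contributing class with $n_\infty>0$ has $\phi$ constant, has $n_\infty=1$, and ends at $\theta^+$. It is the bigon containing $\infty$, which counts once. Hence
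$$D(x\theta^-)=(\partial'x)\theta^-+\big((W+X)x\big)\theta^+,$$
where $\partial'$ and $X$ do not involve $W$. Lemma 3 shows that $i$ is a homotopy equivalence.

Finally, by (3) and Lemma 2(a), a contributing square starting at $x\theta^+$ has $\operatorname{ind}\phi=0$ and $n_\infty=0$, and ends at $\theta^+$. Lemma 2(b) gives $\Psi(x\theta^+)=\Psi(x)\theta^+$. ∎

For the second description, let $\mathcal C_z^\sigma=\mathcal C_z\otimes\langle\theta_0,\theta_1\rangle$. Define $\partial^\sigma$ and $\Psi^\sigma$ on it by counting the same curves as for $\mathcal C_z$, with the extra factor $\sigma^{n_w(\phi)}$.

For an integer-valued function $h$ of strip classes, let $\partial_h$ be the differential of $\mathcal C_z$ with the extra factor $h(\phi)$. Put $A_w=\partial_{n_w}$.

**Proposition 5.** *In a diagram obtained by adding $w$, we have $\mathcal C_{wz}=\mathcal C_z^\sigma[U]$, with*
$$D=\partial^\sigma+U(1+\sigma).\tag{4}$$
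*The transition maps between such diagrams are the maps $\Psi^\sigma$. The map*
$$j:\mathcal C_z\to\mathcal C_{wz},\qquad j(x)=x(\theta_0+\theta_1),$$
*is a homotopy equivalence over $\mathbb F[W]$. It commutes with transition maps, and $Uj\simeq jA_w$ over $\mathbb F[W]$.*

*Proof.* By (2) and Lemma 2(a), there are two kinds of contributing classes of index one.

Those with $\operatorname{ind}\phi=1$ and $n_\infty=0$ give $\partial^\sigma$, by Lemma 2(b). No class is excluded, because $[\Sigma]$ now has index $2$.

Those with $\phi$ constant and $n_\infty=1$ are the two bigons outside $a$, one starting at each $\theta$. They give $U\sigma$. Adding $U\cdot\mathrm{id}$ proves (4).

Contributing squares have $\operatorname{ind}\phi=n_\infty=0$, so they give $\Psi^\sigma$. Put $\nu=\theta_0+\theta_1$. Since $\sigma\nu=\nu$, the map $j$ commutes with transition maps.

Using $\sigma^r=1+r(1+\sigma)$, we can rewrite (4) as
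$$D(x\nu)=(\partial x)\nu,\qquad D(x\theta_0)=(\partial x)\theta_0+\big((U+A_w)x\big)\nu .$$
By Lemma 3, $j$ is a homotopy equivalence. The map $x\mapsto x\theta_0$ is a homotopy from $Uj$ to $jA_w$. ∎

**Lemma 6.** *For $w,w'\in C$, we have $A_wA_{w'}\simeq A_{w'}A_w$ and $A_w^2\simeq W$ over $\mathbb F[W]$.*

*Proof.* The two classes $B_p+\tau B_p$, for $p\in\{z,\tau z\}$, both have weight $W$. One has $n_w=2$ and the other has $n_w=0$, and likewise for $w'$.

Weight the identity in (F1) first by $n_wn_{w'}$ and then by $\binom{n_w}{2}$. Multiplicities are additive and $\binom{r+s}2=\binom r2+\binom s2+rs$, so
$$[A_w,A_{w'}]+[\partial,\partial_{n_wn_{w'}}]=0,\qquad A_w^2+\big[\partial,\partial_{\binom{n_w}2}\big]=W.\qquad∎$$

**Lemma 7.** *The maps $i$ and $j$ commute with genus stabilizations away from the basepoints.*

*Proof.* The two composites send $x$ to the same chain in the same doubly stabilized diagram. They differ only in the relative lengths of the necks. As in [Z], we compare them by a continuation map in which all necks stay long and the structure on the rest of $\Sigma$ is translation invariant.

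Consider a contributing class of index zero starting at $(x\times x_0)\theta$, where $\theta=\theta^+$ in the free case. Attaching the stabilizing tori does not change indices. So by (2) or (3), its part $\phi$ on $\Sigma$ has $\operatorname{ind}\phi\le0$.

When all necks are long enough, the compactness argument of Lemma 2(a) forces $\phi$ to be constant. Then (2) or (3) gives $n_\infty=0$, and the class ends at $\theta$. Positivity of the domain now forces the whole class to be constant. It counts once, so the continuation map fixes the chains in question. ∎

## 4. Proof of Theorem B

We use two formal facts. First, differentiating $\partial F=F\partial$ shows that $\Phi$ commutes, up to $\mathbb F[U]$-linear homotopy, with every $\mathbb F[U]$-linear chain map $F$ between free complexes. Second, the coefficient of $t^2$ in $\partial(U+t)^2=0$ shows that $\Phi^2\simeq0$.

The parity of the number of points on $C_k$ is locally constant on $M^R$. So the operator $e$, defined by the same formula on $\mathcal C_w$ and $\mathcal C_{wz}$, commutes with differentials and transition maps. It also commutes with $i$, which adds no point on $C$.

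### The longitude

Let $w\in C_k$. Choose an invariant annulus about $C_k$ in $\Sigma$ that misses $z$. Let $d_t$ be an equivariant isotopy, supported in this annulus, which rotates a smaller annulus through $2\pi t$. Then $d=d_1$ is the identity near $w$, $z$ and $\tau z$.

The isotopy extends to $Y$ and covers $\ell_\Sigma$. So transport along $\ell_\Sigma$ is
$$L=\Psi_{d\alpha\to\alpha}\circ d_*$$
on $\mathcal C_w$. The same formula defines an automorphism $L$ of the transitive system $\mathcal C_{wz}$. By Proposition 4, $Li\simeq iL$.

We compute $L$ on $\mathcal C_{wz}$ using the other description. Let $\alpha$ now be an attaching set for $\{z,\tau z\}$, and add a circle about $w$ so small that $d$ fixes it. By Proposition 5,
$$L=\Psi^\sigma_{d\alpha\to\alpha}\circ d_*,\qquad d_*(x\theta)=d(x)\theta .$$

**Lemma 8.** *On $\mathcal C_z^\sigma$, the map $\Psi^\sigma_{\alpha\to d\alpha}$ is homotopic to*
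$$x\theta\longmapsto d(x)\,\sigma^{|x\cap C_k|}\theta,$$
*by a homotopy commuting with $W$ and $\sigma$.*

*Proof.* The real divisors containing $w$ form a closed hypersurface $Z\subset M^R$. Let $\mathcal E$ be the local system on $M^R$ with fibre $\langle\theta_0,\theta_1\rangle$, trivialized off $Z$, whose transport across $Z$ is $\sigma$.

For a real polygon, the points counted by $n_w$ that are off the axis of symmetry occur in mirror pairs. So $n_w(\phi)$ is, mod $2$, the intersection number of its $M^R$-side with $Z$. Thus $\partial^\sigma$ and $\Psi^\sigma$ are the usual Floer maps with coefficients in $\mathcal E$.

The point $w$ is not a basepoint for $\mathcal C_z$, and $d_t$ is an isotopy rel $\{z,\tau z\}$. So the last statement of (F2) applies. We follow its proof ([JTZ, Prop. 9.27], [GM2, §8.4]), keeping track of $\mathcal E$.

After subdividing the isotopy, that proof has two steps. The first identifies the triangle map with the continuation map for the moving boundary condition $d_t(\mathbb T_\alpha)$. The second identifies the continuation map with $d_*$, by undoing the isotopy along each strip. Both count ends of one-dimensional moduli spaces one class at a time, so both are valid with local coefficients on $M^R$.

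The first step preserves the homotopy class of the $M^R$-side. The second drags that side by $d_t$, and so changes it by the track of its endpoint. Hence $\Psi^\sigma_{\alpha\to d\alpha}$ is homotopic to $d_*$ combined with transport in $\mathcal E$ along the path $t\mapsto d_t(x)$.

Along this path, each point of $x$ on $C_k$ passes through $w$ once, and no other point of $x$ meets $w$. So the transport is $\sigma^{|x\cap C_k|}$. ∎

The homotopy commutes with $\sigma$, so by (4) it extends $U$-linearly to $\mathcal C_{wz}$. The generator $x\theta$ has $|x\cap C_k|+1$ points on $C_k$, so $e$ acts on it by $|x\cap C_k|$. Also $dD/dU=1+\sigma$, by (4). Therefore
$$L\simeq1+e(1+\sigma)=1+e\,\frac{dD}{dU}\quad\text{on }\mathcal C_{wz}.$$

By the first formal fact, the formula $L\simeq1+e\,dD/dU$ holds in every diagram for $\mathcal C_{wz}$, and
$$iL\simeq Li\simeq\Big(1+e\frac{dD}{dU}\Big)i\simeq i(1+e\Phi).$$
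Since $i$ is a homotopy equivalence over $\mathbb F[U]$, we obtain $(\ell_\Sigma)_*\simeq1+e\Phi$.

### The meridian

Let $\Sigma'$ be a $\{1\}$-stabilization of $\Sigma$ at a point of $C_k\setminus\{w\}$. This is a connected sum with a genus one splitting of $S^3$ on which the fixed circle has slope $\pm1$. Hence $\ell_{\Sigma'}=\ell_\Sigma\pm m$ in $\pi_1(F_k)$.

The stabilization map adds one point on $C_k$ to each generator, so it replaces $e$ by $e+1$. Applying the longitude formula to both surfaces and using $\Phi^2\simeq0$, we get
$$m_*^{\pm1}\simeq\big(1+(e+1)\Phi\big)(1+e\Phi)^{-1}\simeq1+\Phi .$$
The map $1+\Phi$ is its own homotopy inverse. This proves Theorem B. ∎

## 5. Proof of Theorem A

For each of our three complexes $\mathcal C=\mathcal C^-$, let $\mathcal C^\infty$ be obtained by inverting all the variables, and put $\mathcal C^+=\mathcal C^\infty/\mathcal C^-$. Fix $\circ\in\{-,+,\infty\}$.

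**Step 1: one component.** The operator $d/dU$ acts $\mathbb F$-linearly on $\mathcal C_w^\infty$, preserves $\mathcal C_w^-$, and so acts on $\mathcal C_w^+$. The Leibniz rule gives
$$\Phi=\partial\circ\frac d{dU}+\frac d{dU}\circ\partial .$$
Thus $\Phi=0$ on $HFR^\circ$.

By Theorem B, transport therefore identifies the groups $HFR^\circ(Y,\tau,\mathbf p)$, for $\mathbf p\in F_k$, independently of the path. Call the resulting $\mathbb F[U]$-module $H_k$. By the definition of transport, a diffeomorphism equivariantly isotopic to the identity acts trivially on $H_k$.

**Step 2: comparing components.** Choose $\Sigma$, $z$, and points $w_k\in C_k$. For $w=w_k$, the maps $i$ and $j$ are quasi-isomorphisms in the minus version.

By Proposition 5 and Lemma 6, $U^2=W$ on $H_*(\mathcal C_{wz})$. So inverting $U$, inverting $W$, and inverting both have the same effect on this homology. Hence $i$ and $j$ are quasi-isomorphisms in the infinity version, and by the five lemma in the plus version. Define isomorphisms
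$$\kappa_k=j_*^{-1}i_*:H_k\to H_*(\mathcal C_z^\circ),\qquad K_{kl}=\kappa_l^{-1}\kappa_k:H_k\to H_l .$$
They satisfy $K_{kk}=\mathrm{id}$ and $K_{lr}K_{kl}=K_{kr}$.

**Step 3: independence of choices.** The maps $K_{kl}$ do not depend on attaching sets or almost complex structures, by Propositions 4 and 5.

An equivariant diffeomorphism intertwines the maps built from $(\Sigma,\{z,\tau z\},w_1,\dots,w_n)$ with the maps built from the image of these data. By Step 1, $K_{kl}$ therefore depends only on the equivariant isotopy class of the data.

Each $C_k$ is connected. So is $(\Sigma\setminus C)/\tau$, which is the interior of the connected surface $\Sigma/\tau$. Hence $K_{kl}$ depends only on the isotopy class of the oriented surface $\Sigma$.

Given a genus stabilization, choose the basepoints outside the stabilization discs. By (F3) and Lemma 7, $K_{kl}$ is unchanged. Any two real Heegaard surfaces can be isotoped to share a framed point, so (F4) shows that $K_{kl}$ is independent of $\Sigma$.

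**Step 4: the functor.** Define
$$HFR^\circ(Y,\tau)=\Big\{(h_k)\in\prod_kH_k\ :\ h_l=K_{kl}h_k\text{ for all }k,l\Big\}.$$
By Step 3, equivariant diffeomorphisms act functorially, including those that permute the $C_k$. Property (1) follows from Step 1.

The projection to each $H_k$ is an isomorphism. Define $U_k$ by transferring the action of $U$ from $H_k$. This gives (3), and diffeomorphisms permute the $U_k$ as stated.

By Proposition 5, $\kappa_k$ takes $U_k$ to $A_{w_k}$. By Lemma 6, these operators commute and all have square $W$. This proves (2). ∎

## 6. Proof of Theorem C

**(1)** On $\widehat{HFR}$, the map $\Phi$ is the connecting homomorphism of
$$0\to\mathcal C_w/U\xrightarrow{\,U\,}\mathcal C_w/U^2\to\mathcal C_w/U\to0 .\tag{5}$$
It factors as
$$\widehat{HFR}\twoheadrightarrow\ker U\to\operatorname{coker}U\hookrightarrow\widehat{HFR},$$
where the kernel and cokernel are taken on $HFR^-$. So its rank is the number of summands $\mathbb F[U]/U$ in $HFR^-$. Now apply Theorem B.

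**(2)** Let $Y=\pm\Sigma(2,3,7)$ be the branched double cover of $K$. We use three known results.

- $HF^-(Y)\cong\mathbb F[U]\oplus\mathbb F[U]/U$, so $\dim\widehat{HF}(Y)=3$ [OS1].
- $|\chi(\widehat{HFR}(Y,\tau))|=3$ [GM1].
- For every based real 3-manifold there is a spectral sequence from $\widehat{HF}\otimes\mathbb F[t^{\pm1}]$ to $\widehat{HFR}\otimes\mathbb F[t^{\pm1}]$ with $d_1=(1+\iota_*\tau_*)t$, where $\iota$ is conjugation. This is [H, Thm. 1.2]. The hypothesis needed there to identify $d_1$ is supplied by the nice diagrams of [BGX]; see also [LO].

Together these give $\dim\widehat{HFR}(Y,\tau)=3$.

Take a diagram for $\mathcal C_z$. Join $z$ to $\tau z$ by an invariant tube with a fixed circle in the middle, and put a basepoint $w'$ on that circle. This is a real diagram for $Y'=Y\#(S^1\times S^2)$, the branched double cover of the split link, with $w'$ over the unknot.

Curves missing $w'$ miss the tube. Therefore
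$$\widehat{CFR}(Y',w')=\mathcal C_z/W,\qquad \widehat{CF}(Y',w')=\widehat{CF}(Y;z,\tau z).$$
By Section 5, $H_*(\mathcal C_z)$ with the action of $W$ is isomorphic to $H_*(\mathcal C_w)$ with the action of $U^2$. Comparing kernels and cokernels, and then using (5), gives
$$\dim\widehat{HFR}(Y',w')=\dim H_*(\mathcal C_w/U^2)=6-2\operatorname{rank}\Phi .\tag{6}$$

We claim that $R=\iota_*\tau_*$ is not the identity on $\widehat{HF}(Y',w')$. Since $\tau$ carries the diagram to its conjugate, $R$ is induced by $x\mapsto\tau(x)$ followed by a change of almost complex structure.

The same recipe defines a chain map on the ordinary complex $CF^-(Y;z,\tau z)$ which exchanges its two variables $V_1,V_2$. Let $\Phi_1,\Phi_2$ be the derivatives of the ordinary differential with respect to these variables. Differentiating the chain map equation shows that $R\Phi_1=\Phi_2R$ on hat homology.

By [OS2, Prop. 6.5], this complex is homotopy equivalent to the cone of $V_1+V_2$ on $CF^-(Y)[V_2]$. In that model, $\Phi_1+\Phi_2$ acts on each of the two copies of $\widehat{HF}(Y)$ as the derivative of the differential of $CF^-(Y)$. This is nonzero by the argument in (1), because $HF^-(Y)$ has a summand $\mathbb F[U]/U$. So $\Phi_1\ne\Phi_2$, and hence $R\ne1$.

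Thus $d_1\neq0$, and
$$\dim\widehat{HFR}(Y',w')<\dim\widehat{HF}(Y')=6 .$$
By (6), $\Phi\ne0$ on $\widehat{HFR}(Y,\tau)$. Theorem B gives $m_*\ne1$.

**(3)** The map $\Phi$ is nonzero and has square zero on a space of dimension $3$, so it has rank $1$. By (6), the dimension is $4$ when the basepoint lies over the unknot.

For a basepoint over $K$, take the connected sum, in the basepoint region, of a diagram for $Y$ and the genus one diagram for the cover of the two-component unlink. The latter has two generators and two cancelling bigons. The hat complex of this connected sum is the tensor product, so its homology has dimension $3\cdot2=6$. ∎
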